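\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{On the least height of a point of given degree on a curve over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $F$ be a number field, $S$ the spectrum of its ring of integers, and $X$ a regular projective flat curve over $S$ whose generic fiber $X_F$ is geometrically irreducible. Let $\bar L$ be a line bundle on $X$, of positive degree on $X_F$, with a H\"older continuous (for instance smooth) hermitian metric. Nothing is assumed about its curvature or its degree on vertical divisors. We study the numbers
$$
e(\bar L,d)=\inf_{\deg (D)=d}\frac{h_{\bar L}(D)}{d}\qquad\mbox{and}\qquad e(\bar L,\infty)=\liminf_{d\to\infty}e(\bar L,d)\,,
$$
where $D$ is an irreducible horizontal divisor. Up to the factor $[F:{\mathbb Q}]$, the second one is the essential minimum of the height. The first one is $+\infty$ unless $d$ is a multiple of the index $\iota$ of $X_F$, the g.c.d.\ of the degrees of its closed points.

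\smallskip

For smooth metrics on a semi-stable $X$, Soul\'e (\cite{So1}, Th.~2), extending an inequality of Zhang \cite{Z}, proved that
\begin{equation}\label{soule}
e(\bar L,\infty)\geq\frac{\bar L\cdot\bar L}{2\deg (L)}\,.
\end{equation}
This inequality can be strict. Exact descriptions of $e(\bar L,\infty)$ have been found since then \cite{Bal} \cite{QYin} \cite{Sz} \cite{BMQS} \cite{QYang}. They are limit statements, which give no estimate in a given degree (see \ref{compare}).

\smallskip

Our main result (Theorem~2) is that, for every large multiple $d$ of $\iota$,
$$
\vert e(\bar L,d)-e(\bar L,\infty)\vert\leq C\,\frac{\log (d)}{d}\,.
$$
The lower bound for $e(\bar L,d)$ comes from a stronger statement (Theorem~1). If $\eta(D)=e(\bar L,\infty)-h_{\bar L}(D)/\deg (D)$, then
$$
\sum_{\eta(D)>0}\deg (D)\,\frac{\eta(D)}{\log (2+1/\eta(D))}<\infty\,.
$$

The error term of Theorem~2 is optimal: in Theorem~3 we construct a H\"older metric on the projective line for which $e(\bar L,d)-e(\bar L,\infty)\geq\log (d)/(100\,d)$ for infinitely many $d$. For smooth metrics we only show that the error can be as large as a constant times $1/d$. Whether the logarithm is needed in that case is left open.

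\smallskip

The proofs pass back and forth between divisors and nef hermitian line bundles. The heat kernel turns a divisor into a line bundle which is almost nef. In the other direction, Soul\'e's vanishing theorem \cite{So2} shows that the sections of the adjoint of a nef bundle form a lattice whose covering radius is polynomial in the degree. We can thus approximate by an integral section a real section which vanishes at suitable Fekete points. Each passage costs a multiple of $\log (d)$.

\section{Extensions and the covering radius}

\subsection{ \ }

Let $r=[F:{\mathbb Q}]$ and let $g$ be the genus of $X_F$. The set $X({\mathbb C})$ is the disjoint union of $r$ Riemann surfaces $X_\sigma$, indexed by the embeddings $\sigma:F\to{\mathbb C}$. All metrics are invariant under complex conjugation, and a section on $X({\mathbb C})$ is called real when it is invariant. Tensor products of hermitian line bundles are written additively. We denote by $\bar N(\psi)$ the bundle $\bar N$ with its norm multiplied by $e^{-\psi}$, and we put $dd^c=\frac{i}{\pi}\partial\bar\partial$. For smooth metrics, and $s\neq0$ a section of $N$, we have (\cite{BGS}, (3.2.2))
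\begin{equation}\label{inter}
\bar M\cdot\bar N=h_{\bar M}({\rm div}(s))-\int_{X({\mathbb C})}\log\Vert s\Vert\,c_1(\bar M)\,.
\end{equation}

A {\it real class} is a real linear combination of smooth hermitian line bundles. Degrees, heights, Chern forms and intersection numbers extend to real classes by linearity. A real class $\bar M$ is {\it nef} if $c_1(\bar M)\geq0$ and $h_{\bar M}(Y)\geq0$ for every irreducible divisor $Y$, horizontal or vertical.

\smallskip

Fix an invariant K\"ahler metric on $X({\mathbb C})$ whose area measure $\mu_0$ has mass one on each $X_\sigma$. A metric on $N$ is {\it admissible} if $c_1(\bar N)=\deg (N)\,\mu_0$. We write
$$
\bar L=\bar L_0(f)\,,\qquad\ell=\deg (L)>0\,,
$$
where $\bar L_0$ is admissible and $f$ is H\"older of exponent $\alpha\in(0,1]$. For any real class $\bar M$ we put $\bar L\cdot\bar M=\bar L_0\cdot\bar M+\int f\,c_1(\bar M)$.

\smallskip

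In Sections 1 to 3 the letter $C$ stands for various positive constants. They depend only on $X$, $\mu_0$, $\bar L_0$, $\alpha$ and an upper bound for the H\"older norm of $f$ (which includes $\sup\vert f\vert$).

\subsection{ \ }

Let $G$ be the symmetric Green function of $X_\sigma$ defined by $dd^cG(x,\cdot)=\mu_0-\delta_x$ and $\int G(x,\cdot)\,\mu_0=0$. In a holomorphic chart $z$, the function $G(x,y)+\log\vert z(x)-z(y)\vert$ is smooth. The potential of a measure, or of a divisor, $\mu$ on $X_\sigma$ is $U_\mu=\int G(x,\cdot)\,d\mu(x)$.

\smallskip

Let $\bar N$ be smooth, $\mu=c_1(\bar N)$, and $s\neq0$ a holomorphic section of $N$ on $X_\sigma$. Then
\begin{equation}\label{lognorm}
\log\Vert s\Vert=c(s)+U_\mu-U_{{\rm div}(s)}\,,\qquad\mbox{where}\quad c(s)=\int_{X_\sigma}\log\Vert s\Vert\,\mu_0\,,
\end{equation}
because both sides have the same $dd^c$ and the same mean. Counting zeros with multiplicities, we put
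$$
J(s)=\ell\,c(s)+\sum_{x\in{\rm div}(s)}f(x)-\int_{X_\sigma}f\,\mu\,.
$$
For $0\neq s\in H^0(X,N)$, formula (\ref{inter}) applied to $\bar L_0$ gives
\begin{equation}\label{J}
h_{\bar L}({\rm div}(s))=\bar L\cdot\bar N+\sum_\sigma J(s_{\vert X_\sigma})\,.
\end{equation}

Let $p_t(x,y)>0$ be the heat kernel of the operator $\psi\mapsto dd^c\psi/\mu_0$ on $X_\sigma$, and $G_t(x,\cdot)$ the potential of the probability measure $p_t(x,\cdot)\,\mu_0$. One has $G=\int_0^\infty(p_u-1)\,du$ and $G_t=\int_t^\infty(p_u-1)\,du$. Recall \cite{Chavel} that $p_t$ tends to $1$ exponentially fast and that, for $t\leq1$, $p_t\leq C/t$ and $\int{\rm dist}(x,\cdot)^2\,p_t(x,\cdot)\,\mu_0\leq Ct$. Hence, for $0<t\leq1/2$,
\begin{equation}\label{heat1}
G_t\leq G+t\,,\qquad G_t\leq C\log (1/t)\,,\qquad\vert\nabla G_t(x,\cdot)\vert\leq C/t\,,
\end{equation}
and
\begin{equation}\label{heat2}
\Big\vert f(x)-\int f\,p_t(x,\cdot)\,\mu_0\Big\vert\leq C\,t^{\alpha/2}\,.
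\end{equation}

\subsection{ \ }

The next proposition is a weak form of Soul\'e's vanishing theorem (\cite{So2}, Th.~2). We reproduce his argument, since our $X$ need not be semi-stable. It uses four known facts about smooth metrics.

\smallskip

\noindent a) If $\deg (B)=0$, then $\bar B\cdot\bar B\leq0$ (the Hodge index theorem \cite{Fa} \cite{Hr}).

\noindent b) If $\bar M$ is a nef line bundle of positive degree, then $\bar M\cdot\bar M\geq0$ (\cite{Z}, Th.~6.3).

\noindent c) If $\bar E$ has rank two and $E_F$ is semi-stable, then $\hat c_1(\bar E)^2\leq4\,\hat c_2(\bar E)$ \cite{Mo}.

\noindent d) Let $N$ be a saturated subsheaf of rank one in a rank two bundle $\bar E$. Then $N$ is invertible and $E/N={\mathcal I}_Z\otimes Q$, with $Q$ invertible and $Z$ of dimension zero. For the induced metrics,
$$
\hat c_2(\bar E)=\bar N\cdot\bar Q+\log\#H^0(Z,{\mathcal O}_Z)+\kappa\,\Vert\beta\Vert_{L^2}^2\,,
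$$
where $\beta$ is the second fundamental form and $\kappa>0$ is an absolute constant \cite{So2} \cite{Mo}.

\smallskip

For $\xi\in H^1(X,M^{-1})$, let $\Vert\xi\Vert$ be the $L^2$-norm on $X({\mathbb C})$ of its harmonic representative.

\bigskip

\noindent {\bf Proposition 1.} {\it Let $\bar M$ be a nef smooth hermitian line bundle of degree $m\geq1$. Every non-torsion class $\xi\in H^1(X,M^{-1})$ satisfies $\Vert\xi\Vert\geq1/(Cm)$.}

\bigskip

\noindent {\it Proof.} Replacing $\bar M$ by $\bar M(1)$ multiplies $\Vert\xi\Vert$ by $e$ and adds $2rm$ to $\bar M\cdot\bar M$. So, by b), we may assume that $\bar M\cdot\bar M\geq1$.

Let $0\to{\mathcal O}_X\to E\to M\to0$ be the extension defined by $\xi$. The harmonic representative of $\xi$ determines a smooth splitting of $E$ on $X({\mathbb C})$, and we give $E$ the orthogonal sum metric. Then $\hat c_1(\bar E)=\bar M$ and, by d), $\hat c_2(\bar E)=\kappa\Vert\xi\Vert^2$. If $E_F$ is semi-stable, c) gives $4\kappa\Vert\xi\Vert^2\geq1$.

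Otherwise $E$ has a saturated subsheaf $N$ of rank one and degree $>m/2$. The map $N\to M$ is not zero. It is a section of $\bar Q=\bar M-\bar N$ of norm at most one, so $\bar M\cdot\bar Q\geq0$ by (\ref{inter}). The degree $q$ of $Q$ is less than $m/2$, and $q\geq1$ because the extension does not split on $X_F$. Using d), and then a) for $q\bar M-m\bar Q$, we obtain
$$
\kappa\Vert\xi\Vert^2\geq\bar M\cdot\bar Q-\bar Q\cdot\bar Q\geq\Big(1-\frac{2q}{m}\Big)\bar M\cdot\bar Q+\frac{q^2}{m^2}\,\bar M\cdot\bar M\geq\frac{1}{m^2}\,.
$$
\hfill q.e.d.

\subsection{ \ }

Let $\bar\omega$ be the dualizing sheaf of $X$ over ${\mathbb Z}$, with a fixed admissible metric.

\bigskip

\noindent {\bf Proposition 2.} {\it Let $\bar M$ be as in Proposition~1, $\bar N=\bar M+\bar\omega$, $d=\deg (N)$ and $\mu=c_1(\bar N)$. Assume that $U_\mu$ is $\Lambda$-Lipschitz, with $\Lambda\geq d\geq2$. For every real holomorphic section $s'$ of $N$ on $X({\mathbb C})$ there exists $s\in H^0(X,N)$ such that}
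$$
\Vert s-s'\Vert_{\rm sup}\leq C\,\Lambda^3\,.
$$

\noindent {\it Proof.} The lattice $H^0(X,N)$ has rank $n\leq Cd$ in the space of real sections. By Grothendieck--Serre duality, its dual is $H^1(X,M^{-1})$ modulo torsion, and the dual of the $L^2(\mu_0)$-norm is $\Vert\xi\Vert$ up to a bounded factor. The covering radius of a euclidean lattice of rank $n$, multiplied by the first minimum of its dual, is at most $n/2$ (\cite{Ban}, Th.~2.2). By Proposition~1 we can therefore find $s$ with $\Vert s-s'\Vert_{L^2}\leq Cd^2$.

Cover $X({\mathbb C})$ by finitely many charts on which $\mu_0=dd^c\phi_0$. For any holomorphic section $v$, (\ref{lognorm}) shows that $\Vert v\Vert^2\exp(2d\,\phi_0-2U_\mu)$ is subharmonic. The function $d\,\phi_0-U_\mu$ varies by at most $C$ on a disc of radius $1/(C\Lambda)$. The mean value inequality on such discs gives $\Vert v\Vert_{\rm sup}\leq C\Lambda\Vert v\Vert_{L^2}$. \hfill q.e.d.

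\section{Irreducible divisors of prescribed degree}

\subsection{ \ }

We first look for a section on which $J$ is small, and remains small after any bounded perturbation. Fix $\sigma$ and put $Y=X_\sigma$. Let $\tau:Y\to Y$ be complex conjugation if $\sigma$ is real, and the identity otherwise.

\bigskip

\noindent {\bf Proposition 3.} {\it Let $\bar N$ be a smooth hermitian line bundle of degree $d\geq g+2$ and $\mu=c_1(\bar N)$. Assume that $\mu\geq(g+1)\mu_0$ and that $U_\mu$ is $\Lambda$-Lipschitz, with $\Lambda\geq d$. There is a section $s_0\in H^0(Y,N)$, real if $\sigma$ is real, such that every $s\in H^0(Y,N)$ with $\Vert s-s_0\Vert_{\rm sup}\leq1$ is nonzero and satisfies}
$$
J(s)\leq C\log (\Lambda)\,.
$$

The proof occupies \ref{step1} to \ref{step4}.

\subsection{ \ }\label{step1}

We recall the classical construction of the weighted equilibrium measure. On probability measures on $Y$, the energy $\int U_\nu\,d\nu$ is nonnegative, convex and lower semi-continuous. So $\ell\int U_\nu\,d\nu+2\int f\,d\nu$ has a $\tau$-invariant minimizer $\nu$. Put $\gamma=\int(\ell\,U_\nu+f)\,d\nu$.

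Moving $\nu$ towards $\nu'=p_t(x,\cdot)\mu_0$ we get $\int(\ell\,U_\nu+f)\,d\nu'\geq\gamma$. By (\ref{heat1}), $\int U_\nu\,d\nu'\leq U_\nu(x)+t$. Letting $t$ tend to zero we obtain
\begin{equation}\label{frostman}
\ell\,U_\nu+f\geq\gamma\quad\mbox{everywhere on }Y\,.
\end{equation}
The set $K$ where equality holds is compact and $\tau$-invariant, and $\nu(K)=1$. It is infinite, since $\nu$ has finite energy. We have $\gamma\geq\inf f$, and integrating (\ref{frostman}) against $\mu_0$ gives $\gamma\leq\sup f$.

\smallskip

Let $k=[(d-g)/2]$ and $H(x,y)=G(x,y)+G(\tau x,y)$. The kernel $H$ is symmetric, lower semi-continuous and bounded below. Choose $x_1,\ldots,x_k\in K$ minimizing
$$
\sum_{i<j}H(x_i,x_j)-\sum_iU_\mu(x_i)\,.
$$
The minimum is finite. Define
$$
Z_0=\sum_i(x_i+\tau x_i)\,,\quad V=U_{Z_0}-U_\mu\,,\quad V_i=\sum_{j\neq i}H(x_j,\cdot)-U_\mu\,,\quad a=\min_KV\,.
$$
The point $x_i$ minimizes $V_i$ on $K$, and $V=V_i+H(x_i,\cdot)$. Therefore
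\begin{equation}\label{fekete}
V_i(x_i)\leq a+C\,.
\end{equation}
Since $Z_0$ is supported in $K$ and $d-2k\in\{g,g+1\}$, (\ref{frostman}) and the symmetry of $G$ give
\begin{equation}\label{sumf}
\sum_{x\in Z_0}f(x)-\int_Yf\,\mu\leq(2k-d)\,\gamma-\ell\int V\,d\nu\leq C-\ell\,a\,.
\end{equation}

\subsection{ \ }

We now bound $V$ from above outside small discs. Put $\rho=\rho_0\,\Lambda^{-3/\alpha}$, where $\rho_0>0$ is a small constant depending only on $(Y,\mu_0)$. By translating the charts of a finite atlas we get, with uniform bounds, a holomorphic coordinate $z$ centered at any given point and defined for $\vert z\vert<2$.

Use this coordinate at $x_i$ and consider the real polynomial
$$
P(u)=\prod_y\Big(1-\frac{u}{\vert z(y)\vert}\Big)\,,
$$
where $y$ runs over the points of the divisor $Z_0-x_i-\tau x_i$ with $\vert z(y)\vert\leq1$. None of them is $x_i$, because $V_i(x_i)$ is finite. Near $x_i$, the function $V_i$ is the sum of $-\sum_y\log\vert z-z(y)\vert$ and of a $C\Lambda$-Lipschitz function. Hence, when $\vert z(w)\vert=u\leq\rho$,
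\begin{equation}\label{circle}
V_i(w)\leq V_i(x_i)-\log\vert P(u)\vert+C\,.
\end{equation}
We have $P(0)=1$ and $\deg (P)\leq d$. Markov's inequality
$$
\max_{[0,\rho]}\vert P'\vert\leq\frac{2d^2}{\rho}\,\max_{[0,\rho]}\vert P\vert
$$
shows that $\vert P\vert\geq1/2$ on a subinterval of $[0,\rho]$ of length $\rho/(4d^2)$. In this subinterval choose $u_i$ at distance at least $\rho/(20d^2)$ from $0$ and, if $\tau x_i$ lies in the chart, from $\vert z(\tau x_i)\vert$. On the circle $\vert z\vert=u_i$ we then have $H(x_i,\cdot)\leq C\log (\Lambda)$. So, by (\ref{fekete}) and (\ref{circle}),
\begin{equation}\label{upperV}
V\leq a+C\log (\Lambda)
\end{equation}
on this circle. The same holds on its image by $\tau$, since $V$ is $\tau$-invariant.

Let ${\mathcal B}_0$ be the union of the open discs bounded by all these circles. It contains $Z_0$. Outside $Z_0$ we have $dd^cV=\mu-(d-2k)\mu_0\geq0$. By the maximum principle, (\ref{upperV}) holds on $Y-{\mathcal B}_0$.

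\subsection{ \ }

The bundle $N(-Z_0)$ has degree at least $g$. So $N$ has a section $s_0\neq0$ with divisor $Z_0+Z_1$, where $Z_1$ is effective of degree at most $g+1$. If $\sigma$ is real we can take $s_0$ real, because $Z_0$ is invariant.

Let ${\mathcal B}$ be the union of ${\mathcal B}_0$ and of the open discs of radius $\rho$ centered at the points of $Z_1$. By (\ref{lognorm}) and (\ref{upperV}), on $Y-{\mathcal B}$ we have
$$
\log\Vert s_0\Vert=c(s_0)-V-U_{Z_1}\geq c(s_0)-a-C\log (\Lambda)\,.
$$
After multiplying $s_0$ by a positive number we may thus assume that $\Vert s_0\Vert\geq2$ on $Y-{\mathcal B}$ and that $c(s_0)\leq a+C\log (\Lambda)$. Together with (\ref{sumf}) this gives
$$
J(s_0)\leq C\log (\Lambda)\,.
$$

\subsection{ \ }\label{step4}

Assume that $\Vert s-s_0\Vert_{\rm sup}\leq1$. For $0\leq\theta\leq1$ the section $s_0+\theta(s-s_0)$ does not vanish outside ${\mathcal B}$. So $s$ and $s_0$ have the same number of zeros in each connected component of ${\mathcal B}$. We can therefore number the zeros $y_j$ of $s_0$ and $y'_j$ of $s$ so that ${\rm dist}(y_j,y'_j)\leq Cd\rho$. It follows that
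$$
\sum_j\vert f(y_j)-f(y'_j)\vert\leq Cd\,(d\rho)^\alpha\leq C\,.
$$
Comparing areas, we find a point $w$ at distance at least $1/(C\sqrt d)$ from every $y_j$. If $\rho_0$ is small enough, $w$ is not in ${\mathcal B}$ and
$$
\sum_j\vert G(y_j,w)-G(y'_j,w)\vert\leq Cd\cdot d\rho\cdot\sqrt d\leq C\,.
$$
Since $1/2\leq\vert s(w)/s_0(w)\vert\leq3/2$, formula (\ref{lognorm}) at $w$ gives $\vert c(s)-c(s_0)\vert\leq C$. Thus $\vert J(s)-J(s_0)\vert\leq C$, and Proposition~3 is proved.

\subsection{ \ }\label{choices}

We make some choices which depend only on $X$ and $\mu_0$.

\smallskip

The group ${\rm Pic}(X)$ is finitely generated, by the Mordell--Weil theorem, the finiteness of the class group and the finiteness of the set of singular fibers. Choose generators $B_1,\ldots,B_h$ with $\deg (B_1)=\iota$ and $\deg (B_i)=0$ for $i>1$, and give them admissible metrics.

\smallskip

Choose a smooth fiber $X_{\mathfrak p}$, and a closed point on each irreducible component of each singular fiber. Let $T$ be the reduced subscheme formed by $X_{\mathfrak p}$ and these points, and $q\geq1$ an integer which vanishes on $T$. By Weil's bound for the $L$-functions of unramified characters (\cite{Ro}, Chap.~9), each divisor class of degree $d$ on $X_{\mathfrak p}$ contains
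$$
\frac{(N{\mathfrak p})^d}{d\,\#{\rm Pic}^0(X_{\mathfrak p})}+O\big((N{\mathfrak p})^{d/2}\big)
$$
closed points. In particular it contains one when $d$ is large.

\smallskip

Finally, choose an ample admissible line bundle $\bar A$, of degree at least two, such that:

\smallskip

\noindent (A1) $h_{\bar A}(D)\geq\deg (D)$ and $h_{\bar A}(D)\geq h_{\bar\omega}(D)$ for every irreducible horizontal divisor $D$;

\noindent (A2) $\bar A+\sum\theta_i\bar B_i$ is nef whenever all $\vert\theta_i\vert\leq1$;

\noindent (A3) $H^1(X,{\mathcal I}_T\otimes\omega\otimes A\otimes M)=0$ for every line bundle $M$ of nonnegative degree on all vertical irreducible divisors.

\smallskip

To find $\bar A$, start with an ample admissible bundle, rescale its metric so that its height on $D$ is at least $\deg (D)$, and take a large multiple. Then (A1) and (A2) hold, because normalized heights for an ample bundle are bounded below. As for (A3), the top cohomology group $H^1$ commutes with base change, so its vanishing can be checked on the closed fibers. The fibers which miss $T$ are smooth, and there the degree exceeds $2g-2$. On the finitely many others we use Fujita's theorem \cite{Fu}: on a projective scheme over a field, the higher cohomology of a coherent sheaf vanishes after a twist by a large power of an ample bundle and by an arbitrary nef bundle, the power being independent of the nef bundle.

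\smallskip

Put $b=2\deg (A)+2g-2$. This is a multiple of $\iota$, and $b\geq g+1$. Fix $d_0>b$ such that every class of degree at least $d_0$ on $X_{\mathfrak p}$ contains a closed point.

\bigskip

\noindent {\bf Proposition 4.} {\it Let $\bar M$ be a nef real class of degree one such that the potential of $c_1(\bar M)$ is $\Lambda$-Lipschitz, $\Lambda\geq1$. For every multiple $d\geq d_0$ of $\iota$ we have}
$$
e(\bar L,d)\leq\Big(1-\frac bd\Big)\,\bar L\cdot\bar M+C\,\frac{\log (d\Lambda)}{d}\,.
$$

\noindent {\it Proof.} Every smooth hermitian line bundle has the form $(\sum n_i\bar B_i)(\psi)$. So there are real numbers $a_i$ and a smooth invariant function $\psi$ such that $(d-b)\bar M$ has the same heights, Chern form and intersection numbers as $\sum a_i\bar B_i+\bar{\mathcal O}_X(\psi)$. The coefficient $a_1=(d-b)/\iota$ is an integer. Define hermitian line bundles
$$
\bar M'=\Big(\sum_i[a_i]\,\bar B_i\Big)(\psi)+2\bar A\qquad\mbox{and}\qquad\bar N=\bar M'+\bar\omega\,.
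$$
By (A2), both $\bar M'-\bar A$ and $\bar M'$ are nef. The bundle $N$ has degree $d$, and
\begin{equation}\label{N}
c_1(\bar N)=(d-b)\,c_1(\bar M)+b\,\mu_0\,,\qquad\bar L\cdot\bar N\leq(d-b)\,\bar L\cdot\bar M+C\,.
\end{equation}
So Propositions 2 and 3 apply to $\bar N$, with Lipschitz constant $d\Lambda$.

By (A3), the map $H^0(X,N)\to H^0(T,N)$ is onto. Choose $s_1\in H^0(X,N)$ which does not vanish at the isolated points of $T$, and whose divisor on $X_{\mathfrak p}$ is one closed point with multiplicity one.

Apply Proposition~3 to one embedding for each archimedean place, and use conjugation for the other embeddings. This yields a real section $s_0$ on $X({\mathbb C})$. Let $R=Cq\,(d\Lambda)^3$, with $C$ as in Proposition~2. That proposition, applied to $(Rs_0-s_1)/q$, gives a section
$$
s\in s_1+q\,H^0(X,N)\qquad\mbox{with}\qquad\Vert s-R\,s_0\Vert_{\rm sup}\leq R\,.
$$
On each $X_\sigma$ we have $J(s)=J(s/R)+\ell\log (R)\leq C\log (d\Lambda)$. By (\ref{J}) and (\ref{N}),
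$$
h_{\bar L}({\rm div}(s))\leq(d-b)\,\bar L\cdot\bar M+C\log (d\Lambda)\,.
$$

The sections $s$ and $s_1$ agree on $T$. Every horizontal component of ${\rm div}(s)$ meets $X_{\mathfrak p}$, so the horizontal part $D$ of ${\rm div}(s)$ is reduced and irreducible, of degree $d$. The vertical part contains no component of a singular fiber. It is thus a sum of smooth fibers, and these have positive height. Hence $h_{\bar L}(D)\leq h_{\bar L}({\rm div}(s))$. \hfill q.e.d.

\subsection{ \ }

Letting $d$ tend to infinity in Proposition~4 we get, for every nef real class $\bar M$ of positive degree,
\begin{equation}\label{QY}
e(\bar L,\infty)\,\deg (M)\leq\bar L\cdot\bar M\,.
\end{equation}
This inequality is due to Qu and Yin \cite{QYin}, who state it for ample $\bar M$ and in any dimension. We may take $\bar M=\bar A$. As $L_F$ is ample, we also have $h_{\bar L}(D)\geq-C\deg (D)$. Therefore $\vert e(\bar L,\infty)\vert\leq C$.

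\section{Comparison with the essential minimum}

\subsection{ \ }

Let $D$ be an irreducible horizontal divisor of degree $n$, and $0<t\leq1/2$. We denote by $\bar D_t$ the bundle ${\mathcal O}(D)$ with the smooth metric for which the canonical section $1_D$ satisfies, on $X_\sigma$,
$$
-\log\Vert1_D\Vert=\sum_{x\in D\cap X_\sigma}\big(G(x,\cdot)-G_t(x,\cdot)+t\big)\,.
$$
Its Chern form $\sum_xp_t(x,\cdot)\,\mu_0$ is positive. By (\ref{heat1}), the potential of this form is $(Cn/t)$-Lipschitz. This use of the heat kernel goes back to Elkies (\cite{La}, Chap.~VI).

\bigskip

\noindent {\bf Lemma 1.} {\it There are constants $C_1$ and $C_2$ such that:

\smallskip

\noindent {\rm i)} $h_{\bar D_t}(Y)\geq0$ for every irreducible divisor $Y\neq D$;

\noindent {\rm ii)} $h_{\bar D_t}(D)\geq-C_1\log (1/t)\,h_{\bar A}(D)$;

\noindent {\rm iii)} $\bar L\cdot\bar D_t\leq h_{\bar L}(D)+C_2\,n\,t^{\alpha/2}$.}

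\bigskip

\noindent {\it Proof.} By (\ref{heat1}) we have $\Vert1_D\Vert\leq1$, which gives i). Since $c(1_D)=-nt$, iii) follows from (\ref{J}) and (\ref{heat2}).

For ii), write locally $1_D=u\,v$, where $v$ is a frame of ${\mathcal O}(D)$. The restriction of $du\otimes v$ to $D$ does not depend on $v$. Its image by the canonical map $\Omega^1_{X/{\mathbb Z}}\to\omega$ is a regular section $\vartheta$ of $\omega(D)_{\vert D}$. It vanishes at no complex point, because $D({\mathbb C})$ is reduced. If $z$ is a coordinate centered at $x\in D\cap X_\sigma$, then
\begin{align*}
\log\Vert\vartheta(x)\Vert={}&\log\Vert dz\Vert-\lim_{w\to x}\big(G(x,w)+\log\vert z(w)\vert\big)+G_t(x,x)-t\\
&-\sum_{y\in D\cap X_\sigma,\ y\neq x}\big(G(y,x)-G_t(y,x)+t\big)\,.
\end{align*}
By (\ref{heat1}) this is at most $C\log (1/t)$. Computing the arithmetic degree with $\vartheta$ we find
$$
h_{\bar\omega}(D)+h_{\bar D_t}(D)\geq-Cn\log (1/t)\,,
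$$
and ii) follows from (A1). \hfill q.e.d.

\subsection{ \ }

For $D$ irreducible and horizontal, let $\eta(D)=e(\bar L,\infty)-h_{\bar L}(D)/\deg (D)$.

\bigskip

\noindent {\bf Theorem 1.} {\it We have
$$
\sum_{\eta(D)>0}\deg (D)\,\frac{\eta(D)}{\log (2+1/\eta(D))}\leq C\,.
$$
In particular, for $0<\varepsilon\leq1/2$, the divisors with $\eta(D)\geq\varepsilon$ have total degree at most $C\,\varepsilon^{-1}\log (1/\varepsilon)$.}

\bigskip

\noindent {\it Proof.} Consider a finite set of divisors $D$ with $\eta(D)>0$. For each of them let
$$
t(D)=\min\Big(\frac12\,,\Big(\frac{\eta(D)}{2C_2}\Big)^{2/\alpha}\Big)\qquad\mbox{and}\qquad\lambda(D)=\log\frac{1}{t(D)}\,.
$$
Then $\lambda(D)\leq C\log (2+1/\eta(D))$ and, by Lemma~1 iii),
$$
\bar L\cdot\bar D_{t(D)}\leq\deg (D)\,\big(e(\bar L,\infty)-\eta(D)/2\big)\,.
$$
Consider the real class
$$
\bar M=C_1\,\bar A+\sum_D\frac{1}{\lambda(D)}\,\bar D_{t(D)}\,.
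$$
By Lemma~1 i), at most one term of the sum has negative height on a given irreducible divisor. By ii), that term is compensated by $C_1\bar A$. So $\bar M$ is nef, and (\ref{QY}) gives
$$
\sum_D\frac{\deg (D)\,\eta(D)}{2\,\lambda(D)}\leq C_1\big(\bar L\cdot\bar A-e(\bar L,\infty)\deg (A)\big)\leq C\,.
$$
This bound does not depend on the finite set. The last assertion holds because $\eta/\log (2+1/\eta)$ increases with $\eta$. \hfill q.e.d.

\subsection{ \ }

\noindent {\bf Theorem 2.} {\it For every multiple $d\geq d_0$ of $\iota$ we have
$$
\vert e(\bar L,d)-e(\bar L,\infty)\vert\leq C\,\frac{\log (d)}{d}\,.
$$
The lower bound for $e(\bar L,d)$ holds for all $d\geq2$. When $\bar L$ is fixed and $d$ tends to infinity, it improves to $e(\bar L,d)\geq e(\bar L,\infty)-o(\log (d)/d)$.}

\bigskip

\noindent {\it Proof.} Let $D$ have degree $d$ and $\eta(D)>1/d$. Its term in the series of Theorem~1 is at least $d\,\eta(D)/\log (d+2)$. The terms of this series are at most $C$, and they tend to zero. This proves both lower bounds.

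For the upper bound, fix $d$ and put $t=d^{-2/\alpha}$. Let $D$ run through a sequence of irreducible horizontal divisors whose degree $n$ tends to infinity, and such that $h_{\bar L}(D)/n$ tends to $e(\bar L,\infty)$. By Lemma~1, the classes
$$
\bar M=\frac{\bar D_t+C_1\log (1/t)\,\bar A}{n+C_1\log (1/t)\deg (A)}
$$
are nef of degree one, and
$$
\limsup\,\bar L\cdot\bar M\leq e(\bar L,\infty)+\frac{C_2}{d}\,.
$$
The potentials of their Chern forms are $(C/t)$-Lipschitz, uniformly in $n$. Proposition~4 gives
$$
e(\bar L,d)\leq\Big(1-\frac bd\Big)\Big(e(\bar L,\infty)+\frac{C_2}{d}\Big)+C\,\frac{\log (d)}{d}\,.
$$
Since $\vert e(\bar L,\infty)\vert\leq C$, the theorem follows. \hfill q.e.d.

\bigskip

\noindent {\bf Corollary.} {\it For any continuous adelic metric on a line bundle of positive degree on $X_F$, the numbers $e(\bar L,d)$ converge to $e(\bar L,\infty)$ along the multiples of $\iota$.}

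\bigskip

\noindent {\it Proof.} The function $h_{\bar L}(D)/\deg (D)$ is a uniform limit of positive multiples of the functions attached to smooth hermitian line bundles on regular models of $X_F$. Theorem~2 applies to each of these, and $\iota$ does not depend on the model. \hfill q.e.d.

\subsection{ \ }\label{compare}

For the Arakelov dualizing sheaf, Th.~3 in \cite{So1} bounds $e(\bar L,d)$ from below by the right hand side of (\ref{soule}), up to $O(\log (d)/d)$. On the projective line, the energy estimates of Favre and Rivera-Letelier \cite{FRL} give a bound of the same shape for semi-positive H\"older metrics. Theorem~2 replaces that main term by the true limit and adds the matching upper bound. The two main terms already differ for the Fubini--Study metric on ${\mathbb P}^1_{\mathbb Z}$, where they are $1/4$ and $\log (2)/2$. On the other hand, the dependence on $X$ is explicit in \cite{So1}, Th.~3, and it is not explicit here.

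\smallskip

Balla\"y \cite{Bal} and Qu and Yin \cite{QYin} describe the essential minimum by means of small sections. Szachniewicz \cite{Sz} describes it by positive functionals, and Burgos Gil, Menares, Qu and Sombra \cite{BMQS} by linear programming on the affine line. Qu and Yang \cite{QYang} approximate nef bundles on a curve by integral points, and use balayage to approach the essential minimum. These theorems do not say how large the degree must be to reach a given accuracy. Charles \cite{Ch} produces irreducible divisors in high powers of one fixed ample bundle. What we need from Proposition~4 is its uniformity in $\bar M$.

\smallskip

Rounding a real polynomial with well placed zeros is the method of Fekete and Szeg\H{o} \cite{FS}. Smith \cite{Sm} does the rounding by the geometry of numbers, and his is the closest quantitative result known to us. For a fixed H\"older measure on ${\mathbb R}$ satisfying the analog of nefness, he finds squarefree integer polynomials of degree $d$ with weighted norm at most $d^{C\sqrt d}$ (\cite{Sm}, Th.~3.1). This corresponds to an error $\log (d)/\sqrt d$ in the normalized height.

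\section{Examples on the projective line}

\subsection{ \ }

Let $X={\mathbb P}^1_{\mathbb Z}$ and $L={\mathcal O}(1)$. A continuous metric on $L$ amounts to an invariant function $\varphi$ on ${\mathbb C}$ such that $\varphi-\log^+\vert z\vert$ extends continuously to ${\mathbb P}^1({\mathbb C})$. The metric is semi-positive when $\varphi$ is subharmonic. If $P=a\prod(z-x_i)\in{\mathbb Z}[z]$ is primitive and irreducible, with $a>0$, the height of its divisor is
$$
h_\varphi(P)=\log (a)+\sum_i\varphi(x_i)\,.
$$
The Weil metric is given by $\varphi=\log^+\vert z\vert$. We write $h_W$ for the absolute logarithmic Weil height.

\bigskip

\noindent {\bf Theorem 3.} {\it {\rm i)} There is a semi-positive metric on $L$, H\"older of exponent $1/60$, such that, for infinitely many $d$,
$$
e(\bar L,d)\geq e(\bar L,\infty)+\frac{\log (d)}{100\,d}\,.
$$

\noindent {\rm ii)} Let $0<\alpha<1$. There are metrics $\bar L_d$, $d\geq2$, which tend to the Weil metric in the $\alpha$-H\"older norm and satisfy
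$$
e(\bar L_d,d)\leq e(\bar L_d,\infty)-\frac{1-\alpha}{2}\,\frac{\log (d)}{d}\,.
$$

\noindent {\rm iii)} There is a smooth semi-positive metric on $L$ such that, for every odd $d\geq3$,}
$$
e(\bar L,d)\geq e(\bar L,\infty)+\frac{\log (5/4)}{4d}\,.
$$

Thus the upper bound of Theorem~2 cannot be improved even for a fixed metric, and its lower bound cannot be improved uniformly on a bounded set of H\"older metrics.

\subsection{ \ }

For $\Phi\in{\mathbb Z}[z]$ monic of degree $m\geq1$, let $\varphi_\Phi=\frac1m\log^+\vert\Phi\vert$, and let $h_\Phi$ be the corresponding height. If $P$ has degree $d$ and $P(x)=0$, then
$$
h_\Phi(P)=\frac dm\,h_W(\Phi(x))\geq0\,.
$$
This vanishes when $\Phi(x)$ is a root of unity, so $e(\bar L,\infty)=0$ for this metric.

We need two crude counts; sharper ones for the Weil height are in \cite{DK} and \cite{LM}. We denote by $C_\Phi$ various constants depending only on $\Phi$.

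\bigskip

\noindent {\bf Lemma 2.} {\it Let $d$ be large in terms of $\Phi$.

\smallskip

\noindent {\rm i)} At most $d^{11d}$ polynomials $P$ as above, of degree $d$, satisfy $h_\Phi(P)\leq\log (d)$.

\noindent {\rm ii)} A number field of degree $d$ has at most $d^{5d}$ elements $y$ with $h_W(y)\leq\log (d)$.}

\bigskip

\noindent {\it Proof.} i) The probability measure $\mu=dd^c\varphi_\Phi$ satisfies
$$
\int\log\vert z-x\vert\,d\mu(z)=\varphi_\Phi(x)\geq0\,.
$$
Hence $\int\log\vert P\vert\,d\mu=h_\Phi(P)$, and $\int\log\vert R\vert\,d\mu\geq0$ for every nonzero $R\in{\mathbb Z}[z]$. Since $\varphi_\Phi$ is Lipschitz, a disc of radius $u$ has mass at most $C_\Phi u$. Therefore $\int\vert z-x\vert^{-1/2}\,d\mu(z)\leq C_\Phi$ for all $x$.

Suppose that $h_\Phi(P)\leq\log (d)$. Let $\tilde P\in{\mathbb Z}[z]$ have the same degree and leading coefficient, and roots $\tilde x_i$ with $\vert\tilde x_i-x_i\vert\leq d^{-4}$. Put $v_i=d^{-4}/\vert z-x_i\vert$ and $w=\sum\sqrt{v_i}$. Then $\int w\,d\mu\leq C_\Phi/d$. Since $\log (1+v)\leq\sqrt v$,
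$$
\vert\tilde P/P-1\vert\leq\prod(1+v_i)-1\leq\Big(\sum v_i\Big)\prod(1+v_i)\leq w^2e^w\,.
$$
By the concavity of the logarithm,
$$
\int\log\vert\tilde P-P\vert\,d\mu\leq\log (d)+2\log (C_\Phi/d)+C_\Phi/d<0\,,
$$
and therefore $\tilde P=P$.

The bound on $h_\Phi(P)$ also gives $a\leq d$ and $\vert x_i\vert\leq C_\Phi d$. The disc of radius $C_\Phi d$ is covered by $C_\Phi d^{10}$ sets of diameter $d^{-4}$. So there are at most $d\,(C_\Phi d^{10})^d\leq d^{11d}$ polynomials $P$.

\smallskip

ii) Let $\delta(y,y')=\vert y-y'\vert/(\max(1,\vert y\vert)\max(1,\vert y'\vert))$. For two distinct elements of height at most $\log (d)$, the product formula gives $\prod_\sigma\delta(\sigma y,\sigma y')\geq d^{-2d}$, where $\sigma$ runs over the $d$ complex embeddings. So one factor is at least $d^{-2}$. The plane is covered by $O(d^4)$ sets on which $\delta<d^{-2}$, and the bound follows. \hfill q.e.d.

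\subsection{ \ }

\noindent {\bf Proposition 5.} {\it Let $\Phi$ be as above and $\varepsilon>0$. For every large multiple $d$ of $m$ there is a monic $\Psi\in{\mathbb Z}[z]$ such that $\varphi_\Psi-\varphi_\Phi$ has $\frac1{60}$-H\"older norm at most $\varepsilon$ on ${\mathbb P}^1({\mathbb C})$, and such that $h_\Psi(P)\geq\frac{1}{40}\log (d)$ for every irreducible $P$ of degree $d$.}

\bigskip

\noindent {\it Proof.} Let $n=40d/m$. For $0\leq j<d$, the polynomial $E_j=z^{j-m[j/m]}\,\Phi^{[j/m]}$ has degree $j$. Consider the $d^{17d}$ polynomials of degree $40d$
$$
\Psi=\Phi^n+\sum_{j<d}c_j\,E_j\,,\qquad c_j\in\{1,\ldots,d^{17}\}\,.
$$
Put $W=\max(1,\vert\Phi\vert)$. We have $\vert E_j\vert\leq C_\Phi W^{n/2}$, hence $\vert\Psi-\Phi^n\vert\leq\frac12\,d^{19}\,W^{n/2}$ for large $d$. Distinguishing the cases $W^{n/2}\geq d^{19}$ and $W^{n/2}<d^{19}$ we get
\begin{equation}\label{W}
d^{-38}\,W^n\leq\max(1,\vert\Psi\vert)\leq d^{19}\,W^n\,.
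\end{equation}
So $u=\varphi_\Psi-\varphi_\Phi$ satisfies
\begin{equation}\label{u}
\vert u\vert\leq\frac{38}{40}\,\frac{\log (d)}{d}\,.
\end{equation}

For large $d$, on the set $\vert\Phi\vert>2$ (infinity included) the function $u$ equals $\frac{1}{40d}\log\vert\Psi/\Phi^n\vert$ and is harmonic. By (\ref{u}), its spherical gradient is at most $C_\Phi$ where $\vert\Phi\vert\geq3$. Where $\vert\Phi\vert\leq3$ we have $\vert\Psi'\vert\leq C_\Phi\,d^{19}\,W^n$, so (\ref{W}) gives
$$
\vert\nabla\varphi_\Psi\vert\leq\frac{\vert\Psi'\vert}{40d\,\max(1,\vert\Psi\vert)}\leq C_\Phi\,d^{56}
$$
almost everywhere. Thus $u$ is $C_\Phi d^{56}$-Lipschitz. With (\ref{u}), this bounds its $\frac1{60}$-H\"older norm by $C_\Phi(\log (d)/d)^{59/60}\,d^{56/60}$, which tends to zero.

\smallskip

Call $\Psi$ bad if $h_\Psi(P)<\frac1{40}\log (d)$ for some irreducible $P$ of degree $d$. In that case $h_\Phi(P)\leq\log (d)$ by (\ref{u}), and the class $y$ of $\Psi$ in the field ${\mathbb Q}[z]/(P)$ satisfies $h_W(y)\leq\log (d)$. The pair $(P,y)$ determines the $c_j$, because the $E_j$ form a basis of this field over ${\mathbb Q}$. By Lemma~2 at most $d^{16d}$ polynomials $\Psi$ are bad, so some $\Psi$ is not. \hfill q.e.d.

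\subsection{ \ }

\noindent {\it Proof of Theorem 3.} i) Start from $\Phi_0=z$ and apply Proposition~5 repeatedly. We get monic polynomials $\Phi_k$ and integers $3\leq d_1<d_2<\cdots$ such that $h_{\Phi_k}(P)\geq\frac1{40}\log (d_k)$ when $\deg (P)=d_k$. For $k\geq2$ we can require the H\"older norm of $\varphi_{\Phi_k}-\varphi_{\Phi_{k-1}}$ to be at most $2^{-k}\log (d_{k-1})/(100\,d_{k-1})$.

The limit $\varphi$ of the $\varphi_{\Phi_k}$ defines a semi-positive metric, H\"older of exponent $1/60$. The convergence is uniform, so $e(\bar L,\infty)=0$. Finally $\vert\varphi-\varphi_{\Phi_k}\vert\leq\log (d_k)/(100\,d_k)$, whence
$$
e(\bar L,d_k)\geq\Big(\frac1{40}-\frac1{100}\Big)\frac{\log (d_k)}{d_k}\geq\frac{\log (d_k)}{100\,d_k}\,.
$$

ii) Let $\beta=(1-\alpha)/2$, $Q=z^d-2$ and $\varphi=\frac1d\log\max(\vert Q\vert,d^{-\beta})$. The function $\varphi-\log^+\vert z\vert$ is $O(\log (d)/d)$. Its spherical gradient is $O(d^\beta)$ where $\vert z\vert^d\leq4$, and it is bounded elsewhere. Since $\alpha\beta<1-\alpha$, its $\alpha$-H\"older norm tends to zero.

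For $P\neq Q$ we have $h_\varphi(P)\geq\frac1d\log\vert{\rm Res}(P,Q)\vert\geq0$, so $e(\bar L_d,\infty)\geq0$. But $Q$ is irreducible and $h_\varphi(Q)=-\beta\log (d)$.

\smallskip

iii) Let $Q=z^2+2$ and $\varphi=\frac14\log (1+\vert Q\vert^2)$. For $P$ of degree $d\geq3$, the inequality $\vert{\rm Res}(P,Q)\vert\geq1$ gives
$$
h_\varphi(P)\geq\frac d4\log (2)+\frac14\sum_i\log\frac{1+\vert Q(x_i)\vert^2}{2\,\vert Q(x_i)\vert}\,.
$$
Every term of the sum is nonnegative, and $h_\varphi(P)=\frac d4\log (2)$ when the $Q(x_i)$ are roots of unity. So $e(\bar L,\infty)=\frac14\log (2)$. If $d$ is odd, some $x_i$ is real. Then $\vert Q(x_i)\vert\geq2$, and the corresponding term is at least $\log (5/4)$. \hfill q.e.d.

\end{document}
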